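\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\PO{\operatorname{PO}}
\def\dist{\operatorname{dist}}
\def\Id{\operatorname{Id}}
\def\Gp{\mathbb{G}_p}
\def\K{\mathbb{K}}
\def\e{\varepsilon}

\title[Locally injective quasi-Banach spaces]{Universality and uniqueness for locally injective quasi-Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $0<p<1$. Cabello S\'anchez, Garbuli\'nska-W\c egrzyn and Kubi\'s proved that there is exactly one separable $p$-Banach space $\Gp$ of almost universal disposition, and that it contains every separable $p$-Banach space. We obtain universality and uniqueness from weaker hypotheses. Every nonzero locally $1^+$-injective $p$-Banach space $U$ contains almost isometric copies of all separable $p$-Banach spaces, and each nonzero operator on $U$ preserves such copies. If $U$ is separable, then it is isometric to $\Gp$ as soon as it is of almost universal disposition for spaces of dimension at most three.

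Examples show that ``$1^+$'', ``almost isometric'' and ``three'' are optimal, and that the preserved copies cannot be required to be complemented. We also prove that no nonzero separable $p$-Banach space is separably injective, as those authors guessed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Gurari\u\i\ \cite{g} constructed a separable Banach space of almost universal disposition, and Lusky \cite{l} showed that there is only one; a short proof is in \cite{ks}. Cabello S\'anchez, Garbuli\'nska-W\c egrzyn and Kubi\'s \cite{cgk} carried the theory over to $p$-Banach spaces. Their main theorem provides a unique separable $p$-Banach space $\Gp$ of almost universal disposition, which contains all separable $p$-Banach spaces isometrically. This sharpened a universality result of Kalton \cite{k77}. Later accounts are in \cite{accgm, cc}, and the relation between injectivity and disposition is pursued in \cite{cms}.

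Disposition asks for extensions that obey both an upper and a lower estimate. Local injectivity asks only for the upper one. For Banach spaces the difference is enormous: the ground field and $c_0$ are locally $1$-injective and far from universal. The point of this paper is that, when $p<1$, \emph{upper estimates force lower estimates}. The reason is that a $p$-norm can have a strict local maximum along an affine subspace, and can decrease from it in every direction as fast as the triangle inequality allows. We call this configuration a dent.

The closest earlier results that we know of concern $L_p$. Kalton proved that every nonzero operator on $L_p$ preserves a copy of $\ell_2$ (see \cite[Theorem 7.20]{kpr}), and this was used in \cite[Section 7.5]{cgk} to rule out compact operators on $\Gp$. He also found nonzero quotients of $L_p$ that do not even contain $\ell_p$ \cite{k80}. We shall see that every nonzero quotient of $\Gp$ contains all separable $p$-Banach spaces.

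\subsection{The plan of the paper}
The main result is Theorem~\ref{main}. Its first part, proved in Section~\ref{sec:univ}, derives universality from local $1^+$-injectivity alone and shows that it survives under every nonzero operator. Its second part, proved in Section~\ref{sec:uniq}, characterizes $\Gp$ amongst the separable locally $1^+$-injective spaces by a condition on pairs of vectors.

Sections~\ref{sec:examples} and \ref{sec:compl} mark the limits of the theorem. Universality fails for locally $\lambda$-injective spaces whenever $\lambda>1$, isometric universality fails for locally $1^+$-injective spaces, and the copies preserved by an operator cannot always be chosen complemented.

Section~\ref{sec:sep} settles a question from \cite[Section 7.4]{cgk}: there is no analogue of Sobczyk's theorem for $p<1$. In Section~\ref{sec:misc} we show that $\Gp$ is not isotropic, is a $K$-space, and is not isomorphic to its quotient by a line. One natural statement is left open: we do not know whether all nonzero separable locally $1^+$-injective spaces are isomorphic.

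\subsection{Disposition and injectivity}
Throughout, $0<p<1$ and $\K$ is the real or complex field. A $p$-norm is a homogeneous quasinorm with $\|x+y\|^p\le\|x\|^p+\|y\|^p$; a $p$-seminorm may vanish at nonzero vectors. An operator $f$ is an $\e$-isometry if $(1-\e)\|x\|\le\|fx\|\le(1+\e)\|x\|$ for all $x$. Isometries need not be onto, and a contraction is an operator of norm at most one.

A $p$-Banach space $U$ is of \emph{almost universal disposition} if, whenever a subspace $A$ of $U$ is contained isometrically in a finite-dimensional $p$-normed space $F$, the inclusion $A\to U$ extends to an $\e$-isometry $F\to U$ for every $\e>0$. If this is required only when $\dim F\le n$, we add the words \emph{in dimension $n$}.

The space $U$ is \emph{locally $\lambda$-injective} if every operator $t$ from a subspace of a finite-dimensional $p$-normed space $F$ into $U$ extends to $F$ with norm at most $\lambda\|t\|$. It is \emph{locally $1^+$-injective} if this holds for all $\lambda>1$. It is \emph{separably injective} if every $U$-valued operator defined on a subspace of a separable $p$-Banach space extends to the whole space.

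We use the following results of \cite{cgk}.
\begin{itemize}
\item[(G1)] Up to isometries there is a unique separable $p$-Banach space $\Gp$ of almost universal disposition. It contains an isometric copy of every separable $p$-Banach space (Theorem 2.1).
\item[(G2)] $\Gp$ is locally $1^+$-injective (Proposition 5.2).
\item[(G3)] The surjective isometries of $\Gp$ have dense orbits in the unit sphere (Corollary 7.1).
\item[(G4)] If $E$ is separable and locally $1^+$-injective, there is a contraction $\Gp\to E$ with an isometric right inverse (Theorem 6.5).
\end{itemize}

\begin{lemma}\label{chain}
Let $U$ be locally $1^+$-injective, $Z$ a separable $p$-Banach space and $F\subset Z$ a finite-dimensional subspace. For each $\e>0$, every operator $t:F\to U$ extends to $Z$ with norm at most $(1+\e)\|t\|$. If $U$ is locally $1$-injective, one can take $\e=0$.
\end{lemma}

\begin{proof}
Extend $t$ step by step along a chain of finite-dimensional subspaces with dense union, using constants whose product is at most $1+\e$.
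\end{proof}

\subsection{Push-outs}
Let $A\subset F$ and $V$ be finite-dimensional $p$-normed spaces and let $t:A\to V$ be a contraction. The push-out $\PO$ is the quotient of $V\oplus_pF$ by $\{(ta,-a):a\in A\}$. It contains $V$ isometrically, and the canonical map $t':F\to\PO$ is a contraction extending $t$. One has $t'y\in V$ only for $y\in A$, and
\begin{equation}\label{po}
\|v-t'y\|^p=\inf_{a\in A}\big(\|v-ta\|^p+\|y-a\|^p\big)\qquad(v\in V,\ y\in F).
\end{equation}

\section{Universality of locally injective spaces}\label{sec:univ}

\begin{theorem}\label{main}
Let $0<p<1$ and let $U$ be a nonzero locally $1^+$-injective $p$-Banach space.
\begin{itemize}
\item[(a)] Let $T$ be a nonzero operator from $U$ to a $p$-Banach space. For every separable $p$-Banach space $X$ and every $\e\in(0,1)$ there is an $\e$-isometry $S:X\to U$ such that $\|T\|^{-1}TS$ is also an $\e$-isometry. If $U=\Gp$, then $S$ can be taken to be an isometry.
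\item[(b)] $U$ is of almost universal disposition if and only if it is so in dimension three, and if and only if the following holds:
\begin{itemize}
\item[$(\diamondsuit)$] for all $x,y\in U$ and $\e>0$ there is $u\in U$ such that
$$
\|x\|^p+\|u-x\|^p\le\|u\|^p+\e,\qquad \|y\|^p+\|u-y\|^p\le\|u\|^p+\e.
$$
\end{itemize}
In particular, up to isometries, $\Gp$ is the only nonzero separable locally $1^+$-injective $p$-Banach space satisfying $(\diamondsuit)$.
\end{itemize}
\end{theorem}

With $T$ the identity, (a) says that $U$ contains almost isometric copies of all separable $p$-Banach spaces. Both parts rest on the next lemma. From now on,
$$
M=\frac{3}{1-p}.
$$

\begin{lemma}\label{dent}
Let $V$ and $F$ be $p$-normed spaces with a common subspace $A$ on which their $p$-norms agree. Let $\delta\ge0$ and let $u\in V$ satisfy $m:=\|u\|^p\ge M$ and
$$
\|u+a\|^p\le m+\delta-\|a\|^p\qquad(a\in A,\ \|a\|^p\le2).
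$$
Then there are a $p$-normed space $W$ containing $V$ isometrically and a contraction $j:F\to W$, equal to the identity on $A$, such that $W=V+j[F]$ and
$$
\|u+jy\|^p\le m+\delta-\|y\|^p\qquad(y\in F,\ \|y\|\le1).
$$
\end{lemma}

\begin{proof}
Let $B$ be the unit ball of $F$ and put $c(y)=m+\delta-\|y\|^p$ for $y\in B$. Define a $p$-seminorm $N$ on $V\oplus F$ by
$$
N(v,y)^p=\inf\Big\{\|v_0\|^p+\|y_0\|^p+\sum_{i\ge1}|\lambda_i|^pc(y_i)\Big\},
$$
where the infimum is over all finite representations
$$
(v,y)=(v_0,y_0)+(a,-a)+\sum_{i\ge1}\lambda_i(u,y_i),\qquad a\in A,\quad y_1,y_2,\ldots\in B.
$$
Let $W$ be the quotient by the kernel of $N$ and let $jy$ be the class of $(0,y)$. Everything is clear except that $N(v,0)\ge\|v\|$. In a representation of $(v,0)$ we have $a=y_0+\sum_i\lambda_iy_i$ and $v=v_0+\Lambda u+a$, where $\Lambda=\sum_i\lambda_i$. So it suffices to prove that
\begin{equation}\label{goal}
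\|\Lambda u+a\|^p\le\|y_0\|^p+\sum_{i\ge1}|\lambda_i|^pc(y_i).
\end{equation}

We first check that
\begin{equation}\label{single}
\|u+b\|^p\le c(y)+\|b-y\|^p\qquad(b\in A,\ y\in B).
\end{equation}
If $\|b\|^p\le2$, this follows from the hypothesis and $\|y\|^p\le\|b\|^p+\|b-y\|^p$. Otherwise choose $0<\theta<1$ with $\|\theta b\|^p=2$. Then
$$
\|u+b\|^p\le\|u+\theta b\|^p+\|b\|^p\le m+\delta-2+\|y\|^p+\|b-y\|^p,
$$
which gives (\ref{single}) because $\|y\|\le1$.

Inequality (\ref{goal}) is trivial if all the $\lambda_i$ vanish. Otherwise we may assume that $|\lambda_1|$ is the largest modulus. By concavity,
$$
|\Lambda|^p\le|\lambda_1|^p+p|\lambda_1|^{p-1}\sum_{i>1}|\lambda_i|\le|\lambda_1|^p+p\sum_{i>1}|\lambda_i|^p.
$$
Since $a-\Lambda y_1=y_0+\sum_{i>1}\lambda_i(y_i-y_1)$, the homogeneous form of (\ref{single}) gives
\begin{align*}
\|\Lambda u+a\|^p&\le|\Lambda|^pc(y_1)+\|a-\Lambda y_1\|^p\\
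&\le\|y_0\|^p+|\lambda_1|^pc(y_1)+\big(p\,c(y_1)+2\big)\sum_{i>1}|\lambda_i|^p.
\end{align*}
Finally, $(1-p)(m+\delta)\ge3$, so $p\,c(y_1)+2\le m+\delta-1\le c(y_i)$ for every $i$. This proves (\ref{goal}).
\end{proof}

Let $X$ be any $p$-Banach space. Apply the lemma with $F=X$, $A=0$, $\delta=0$ and $V=\K u$, where $\|u\|^p=M$. For $\|x\|\le 1$ we get $\|jx\|^p\ge\|u\|^p-\|u+jx\|^p\ge\|x\|^p$, so $j$ is an isometry. Thus $X$ is a subspace of codimension at most one in a $p$-Banach space $X^\sharp=X+\K u$ in which
\begin{equation}\label{sharp}
\|u+x\|^p=M-\|x\|^p\qquad(x\in X,\ \|x\|\le1).
\end{equation}
This is the dent mentioned in the Introduction. For every operator $R$ from $X^\sharp$ to a $p$-Banach space it yields
\begin{equation}\label{key}
\|Rx\|^p\ge\|Ru\|^p-(M-1)\|R\|^p\qquad(x\in X,\ \|x\|=1).
\end{equation}
So a contraction that almost preserves the norm of the single vector $u$ is almost isometric on all of $X$.

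\begin{proof}[Proof of Theorem~\ref{main}(a)]
We may assume $\|T\|=1$. Fix $\delta>0$ and choose $e\in U$ with $\|e\|^p=M$ and $\|Te\|^p\ge M-\delta$. By Lemma~\ref{chain} there is $S:X^\sharp\to U$ with $Su=e$ and $\|S\|^p\le1+\delta$. For $x$ in the unit sphere of $X$, (\ref{key}) gives
$$
1+\delta\ge\|Sx\|^p\ge\|TSx\|^p\ge M-\delta-(M-1)(1+\delta)=1-M\delta.
$$
For small $\delta$, the restriction of $S$ to $X$ is as required.

If $U=\Gp$, then (G1) and (G3) provide an isometry $S:X^\sharp\to\Gp$ with $\|Su-e\|^p\le\delta$. Now (\ref{key}) gives $\|TSx\|^p\ge1-2\delta$.
\end{proof}

\begin{remark}\label{exact}
If $U\neq0$ is locally $1$-injective and $T$ is the identity, the proof works with $\delta=0$. Such a space therefore contains isometric copies of all separable $p$-Banach spaces.
\end{remark}

The isomorphic content of (a) needs no convexity in the target space.

\begin{corollary}\label{tvs}
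Let $U$ be locally $1^+$-injective. Every nonzero continuous linear map $T$ from $U$ to a Hausdorff topological vector space is an isomorphism on some subspace isomorphic to $\Gp$.
\end{corollary}

\begin{proof}
Let $B=\{e\in U:\|e\|^p\le M\}$ and let $C$ be the closure of $T[B]$. Choose $0<\theta<1$ with $\theta^pM>M-1$. As $C$ is bounded and nonzero, it is not contained in $\theta C$. Hence there is $e\in B$ with $Te\notin\theta C$.

Take $X=\Gp$. Lemma~\ref{chain} gives $S:X^\sharp\to U$ with $Su=e$ and $(M-1)\|S\|^p\le\theta^pM$. If $x\in X$ has norm one, then $S(u+x)\in\theta B$ by (\ref{sharp}). So $TSx$ lies in $\theta C-Te$, a closed set that misses the origin. It follows that $TS$ is an isomorphic embedding on $X$, and $S[X]$ is the required subspace.
\end{proof}

\section{Uniqueness}\label{sec:uniq}

Write $x\preceq_\e u$ when $\|x\|^p+\|u-x\|^p\le\|u\|^p+\e$. Condition $(\diamondsuit)$ says that any two vectors have a common approximate upper bound for this relation.

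\begin{lemma}\label{directed}
Suppose $U$ satisfies $(\diamondsuit)$. For every compact set $C\subset U$ and every $\e>0$ there is $u\in U$ such that $x\preceq_\e u$ for all $x\in C$.
\end{lemma}

\begin{proof}
If $x\preceq_\e u$ and $u\preceq_\delta v$, then
$$
\|x\|^p+\|v-x\|^p\le\|u\|^p+\e+\|v-u\|^p\le\|v\|^p+\e+\delta,
$$
that is, $x\preceq_{\e+\delta}v$. The statement for finite sets follows by induction. For compact sets use a finite net, noting that $x\preceq_\e u$ and $\|x-x'\|^p\le\delta$ imply $x'\preceq_{\e+2\delta}u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Suppose $U$ is of almost universal disposition in dimension three. To verify $(\diamondsuit)$ we may assume that $x$ and $y$ lie in the unit ball. Let $A$ be their span. Since $\dim A^\sharp\le3$, the inclusion of $A$ extends to a $\delta$-isometry $f:A^\sharp\to U$. By (\ref{sharp}), the vector $fu$ satisfies the inequalities in $(\diamondsuit)$ once $\delta$ is small.

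Now suppose $U$ satisfies $(\diamondsuit)$. Let $A\subset U$ be a subspace of a finite-dimensional $p$-normed space $F$, and let $0<\delta<1$. Apply Lemma~\ref{directed} to the set consisting of $\{a\in A:\|a\|^p\le2\}$ and one vector $x_0$ with $\|x_0\|^p=M+1$. We obtain $u\in U$ satisfying the hypotheses of Lemma~\ref{dent} with $V=A+\K u$. Let $m$, $W$ and $j$ be as in that lemma.

The space $W$ is finite-dimensional. Hence the inclusion $V\to U$ extends to $g:W\to U$ with $\|g\|^p\le1+\delta/m$. The operator $gj:F\to U$ is the identity on $A$, and for $\|y\|=1$ we have
$$
1+\delta\ge\|gjy\|^p\ge\|u\|^p-\|g(u+jy)\|^p\ge m-\Big(1+\frac\delta m\Big)(m+\delta-1)\ge1-2\delta.
$$
So $U$ is of almost universal disposition. The remaining implication is trivial, and the last assertion follows from (G1) and (G2).
\end{proof}

\begin{remark}
Three cannot be replaced by two. The space $U=\Gp\oplus_\infty\Gp$ is locally $1^+$-injective. On any line in $U$, one coordinate projection is an isometry and the other is a contraction. Extending the first by disposition and the second by injectivity, we see that $U$ is of almost universal disposition in dimension two.

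However, $(\diamondsuit)$ fails for $x=(a,0)$ and $y=(0,a)$ with $\|a\|=1$. Indeed, every $u\in U$ satisfies $\|u-x\|\ge\|u\|$ or $\|u-y\|\ge\|u\|$.
\end{remark}

\section{Two examples}\label{sec:examples}

Theorem~\ref{main}(a), Remark~\ref{exact} and the next result together determine how much universality each degree of local injectivity implies.

\begin{theorem}\label{examples}
\begin{itemize}
\item[(a)] There is a nonzero separable locally $1^+$-injective $p$-Banach space containing no isometric copy of $\ell_p^2$.
\item[(b)] For each $\lambda>1$ there is a nonzero separable locally $\lambda$-injective $p$-Banach space $E$ such that every operator $L_p\to E$ is zero.
\end{itemize}
\end{theorem}

Both spaces are completions of the union of a chain $\K=V_1\subset V_2\subset\cdots$ of finite-dimensional spaces, built with the same bookkeeping. Fix a countable family of pairs $Y\subset X$ of finite-dimensional $p$-normed spaces such that, for every $\e>0$, any such pair is carried onto a member of the family by an $\e$-isometry; see \cite[Remark 2.5]{cgk}. Once $V_n$ is built, choose for each pair with $Y\ne0$ a countable dense set of nonzero linear maps $t:Y\to V_n$. Call these maps \emph{tasks}. We treat one task at each step, in such a way that every task is treated infinitely often.

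Suppose that in the final space $E$ every task $t$ has extensions $X\to E$ of norm less than $\mu'\|t\|$ for all $\mu'>\mu$. Then $E$ is locally $\mu'$-injective for all $\mu'>\mu$. Indeed, any operator $Y\to E$ differs from a task by an arbitrarily small operator, which can be extended by means of a fixed projection of $X$ onto $Y$.

\begin{proof}[Proof of (a)]
We construct $p$-norms $N_n$ on $V_n$ and a sequence $(b_i)$ whose first $d_n$ terms form a basis of $V_n$, so that
\begin{equation}\label{lip}
N_n(v+\lambda b_i)\le N_n(v)+|\lambda|\qquad(v\in V_n,\ \lambda\in\K,\ i\le d_n).
\end{equation}
Start with the modulus on $\K$ and $b_1=1$. At step $n$, rescale the current task $t:Y\to(V_n,N_n)$ to have norm one, and let $(V_{n+1},\|\cdot\|)$ be the push-out. Complete $b_1,\dots,b_{d_n}$ to a basis by vectors $c_i$, and put $b_i=sc_i$ for $d_n<i\le d_{n+1}$, where $s>0$ will be small. Define
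$$
N_{n+1}(v)=\inf\Big\{\Big\|v-\sum_{i\le d_{n+1}}\lambda_ib_i\Big\|+\sum_{i\le d_{n+1}}|\lambda_i|\Big\}.
$$
This is a $p$-norm, by the reverse Minkowski inequality for exponents below one. It satisfies (\ref{lip}) and is dominated by $\|\cdot\|$.

Let $v\in V_n$ with $N_n(v)=1$. In computing $N_{n+1}(v)$ we need only consider coefficients with $\sum_i|\lambda_i|\le1$. For these, $\sum_{i>d_n}\lambda_ib_i$ tends uniformly to zero with $s$, while (\ref{lip}) gives
$$
\Big\|v-\sum_{i\le d_n}\lambda_ib_i\Big\|+\sum_{i\le d_n}|\lambda_i|\ge1.
$$
So we can choose $s$ such that $(1-2^{-n})N_n\le N_{n+1}\le N_n$ on $V_n$.

Let $E$ be the completion of $\bigcup_nV_n$ under $N=\lim_nN_n$. On $V_n$ we have $\gamma_nN_n\le N\le N_n$, where $\gamma_n=\prod_{k\ge n}(1-2^{-k})\to1$. A task treated at step $n$ thus has an extension of norm at most $\|t\|/\gamma_n$, both norms being computed in $E$. Hence $E$ is locally $1^+$-injective.

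Suppose $x,y\in E$ span $\ell_p^2$, so that $N(x)=1$ and $N(x+ry)^p=1+r^p$ for $r>0$. Pick a finite combination $y'=\sum_i\mu_ib_i$ with $N(y-y')^p\le1/2$. Inequality (\ref{lip}) passes to $N$ on all of $E$, so
$$
1+r^p\le N(x+ry')^p+\frac{r^p}2\le\Big(1+r\sum_i|\mu_i|\Big)^p+\frac{r^p}2.
$$
This is false for small $r$.
\end{proof}

The second example uses the device of Bourgain and Pisier \cite{bp}: push-outs along operators of norm less than one.

\begin{proof}[Proof of (b)]
Fix $1/\lambda<\eta<1$. At each step rescale the current task $t:Y\to V_n$ to have norm $\eta$, and let $V_{n+1}$ be the push-out. The completion $E$ of the union is locally $\lambda$-injective.

Put $\kappa=1-\eta^p$ and $D_n(w)=\dist(w,V_n)^p$. We claim that, for finitely many $w_i\in E$ whose sum lies in $V_n$,
\begin{equation}\label{adm}
\Big\|\sum_iw_i\Big\|^p+\kappa\sum_iD_n(w_i)\le\sum_i\|w_i\|^p.
\end{equation}
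By approximation we may assume that all the $w_i$ lie in some $V_m$, and we use induction on $m\ge n$. The case $m=n$ is the triangle inequality.

Let $w_i\in V_{m+1}$ and let $t$ be the operator used at step $m$. Write $w_i=v_i+t'x_i$ with $v_i\in V_m$ and $\|w_i\|^p=\|v_i\|^p+\|x_i\|^p$. As $\sum_iw_i\in V_m$, we have $\sum_ix_i\in Y$. So $v_0=t(\sum_ix_i)$ belongs to $V_m$ and $\|v_0\|^p\le\eta^p\sum_i\|x_i\|^p$. Apply the inductive hypothesis to $v_0,v_1,v_2,\dots$, whose sum is $\sum_i w_i$, and use $D_n(w_i)\le D_n(v_i)+\|x_i\|^p$. This gives (\ref{adm}).

Suppose there is an operator $T:L_p\to E$ of norm one, and let $\delta>0$. Step functions are dense, so $\|T1_I\|^p>(1-\delta)|I|$ for some interval $I$. After rescaling $I$, we may assume that $\|T\|\le1$ and $\|T1\|^p>1-\delta$. Choose $n$ and $v\in V_n$ with $\|v-T1\|^p<\delta$.

Divide $[0,1]$ into $k$ equal intervals $I_i$ and put $w_i=T1_{I_i}$. Applying (\ref{adm}) to $v-T1,w_1,\dots,w_k$ yields $\kappa\sum_iD_n(w_i)\le3\delta$. Let $v_i\in V_n$ be a point nearest to $w_i$; then $\|v_i\|^p\le2/k$. Since $V_n$ is finite-dimensional, there is a constant $C_n$ with $\|\sum_iv_i\|\le C_nk^{1-1/p}$. Letting $k\to\infty$ we obtain $1-\delta\le3\delta/\kappa$, which is false for small $\delta$.
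\end{proof}

\section{Complemented copies}\label{sec:compl}

Theorem~\ref{main}(a) suggests a stronger statement: that the identity of $\Gp$ factors through every nonzero operator on $\Gp$. This is false. The obstruction is the following inequality, which would be trivial in a Banach space.

\begin{proposition}\label{state}
If $T_1,\dots,T_m$ are operators on $\Gp$ whose sum is the identity, then $\sum_j\|T_j\|\ge1$.
\end{proposition}

\begin{proof}
We use the following consequence of disposition. Let $A\subset F$ be finite-dimensional, $\sigma:A\to\Gp$ a contraction, $v\in\Gp$ and $0<\delta<1$. Then $\sigma$ has an extension $\tau:F\to\Gp$ with $\|\tau\|^p\le1+\delta$ and
\begin{equation}\label{free}
\|v-\tau y\|^p\ge(1-\delta)\inf_{a\in A}\big(\|v-\sigma a\|^p+\|y-a\|^p\big)\qquad(y\in F).
\end{equation}
To see this, form the push-out with $V=\sigma[A]+\K v$, embed it almost isometrically in $\Gp$ fixing $V$, and use (\ref{po}).

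Let $A=\ell_p^m$, with unit vector basis $(a_j)$. For an operator $\sigma:A\to\Gp$ and $w\in A$ put
$$
v(\sigma)=\sum_jT_j\sigma a_j,\qquad g_\sigma(w)=\|v(\sigma)-\sigma w\|^p,
$$
and let $\Phi=\sup_{\|\sigma\|\le1}\inf_wg_\sigma(w)$. Then $\Phi<\infty$, and $\inf_wg_\sigma(w)\le\|\sigma\|^p\Phi$ for every $\sigma$.

\smallskip
\emph{Step 1. For each $\e\in(0,1)$ there are a contraction $\sigma$ and $w_0\in A$ such that}
\begin{equation}\label{centre}
g_\sigma(w)\ge\Phi-\e+(1-\e)\|w-w_0\|^p\qquad(w\in A).
\end{equation}
Take a contraction $\sigma_0$ with $\inf g_{\sigma_0}\ge\Phi-\delta$. Embed $A$ isometrically in $F=A\oplus_pA$ by $w\mapsto2^{-1/p}(w,w)$, and extend $\sigma_0$ to $\tau$ as in (\ref{free}), with $v=v(\sigma_0)$. Put $\sigma_1w=\tau(w,0)$ and $\sigma_2w=\tau(0,w)$, so that $\sigma_0=2^{-1/p}(\sigma_1+\sigma_2)$. With $y=2^{-1/p}(w_1,w_2)$ we get
$$
\frac{g_{\sigma_1}(w_1)+g_{\sigma_2}(w_2)}2\ge\|v(\sigma_0)-\tau y\|^p\ge(1-\delta)\Big(\Phi-\delta+\frac{\|w_1-w_2\|^p}2\Big).
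$$
Choose $w_0$ with $g_{\sigma_2}(w_0)\le(1+\delta)\Phi+\delta$ and take $w_2=w_0$. Then
$$
g_{\sigma_1}(w)\ge\Phi-3\delta(\Phi+1)+(1-\delta)\|w-w_0\|^p\qquad(w\in A).
$$
For small $\delta$, the contraction $\sigma=(1+\delta)^{-1/p}\sigma_1$ satisfies (\ref{centre}).

\smallskip
\emph{Step 2.} Fix scalars $\theta,c_1,\dots,c_m$ with $|c_j|\le1$. Put $D=\sum_jc_jT_j$ and $\varphi(w)=\sum_jc_jw(j)$, so that $\|\varphi\|\le1$. The map $(w,\varphi(w))\mapsto\sigma w$ is a contraction on the graph of $\varphi$ in $F=A\oplus_p\K$. Extend it to $\tau$ as in (\ref{free}), with $v=v(\sigma)$ and $\delta=\e$.

Put $\sigma'w=\tau(w,0)$ and $x=\tau(0,1)$. Then $\sigma a_j=\sigma'a_j+c_jx$, whence $v(\sigma)=v(\sigma')+Dx$. Choosing $w_1$ with $g_{\sigma'}(w_1)\le(1+\e)\Phi+\e$, we obtain
$$
\|v(\sigma)-\tau(w_1,\theta)\|^p\le(1+\e)\big(\Phi+\|D-\theta\Id\|^p\big)+\e.
$$
On the other hand, (\ref{free}), (\ref{centre}) and $\|\varphi\|\le1$ give
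\begin{align*}
\|v(\sigma)-\tau(w_1,\theta)\|^p&\ge(1-\e)\inf_w\big(g_\sigma(w)+|\theta-\varphi(w)|^p\big)\\
&\ge(1-\e)\big(\Phi-\e+(1-\e)|\theta-\varphi(w_0)|^p\big).
\end{align*}
Therefore $|\theta-\varphi(w_0)|\le\|D-\theta\Id\|+o(1)$ as $\e\to0$.

Taking $D=T_j$ and $\theta=0$ gives $|w_0(j)|\le\|T_j\|+o(1)$. Taking all $c_j=1$ and $\theta=1$ gives $|1-\sum_jw_0(j)|=o(1)$. The conclusion follows.
\end{proof}

\begin{corollary}\label{nofactor}
There is an isometry $T:\Gp\to\Gp$ whose range contains no subspace that is isomorphic to $\Gp$ and complemented in $\Gp$.
\end{corollary}

\begin{proof}
By (G1) there is an isometry $J:L_p(\Gp)\to\Gp$. Let $T$ be its restriction to the constant functions. Dividing $[0,1]$ into $m$ equal intervals, we can write $T=T_1+\dots+T_m$ with $\|T_j\|=m^{-1/p}$. A subspace as in the statement would give operators $Q,S$ on $\Gp$ with $QTS=\Id$. By Proposition~\ref{state}, $1\le\|Q\|\,\|S\|\,m^{1-1/p}$ for all $m$, which is absurd.
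\end{proof}

In particular, the constants are not complemented in $L_p(\Gp)$. Questions of this kind go back to Kalton \cite{k81}.

\section{Separable injectivity}\label{sec:sep}

By the theorems of Sobczyk and Zippin \cite{z}, $c_0$ is, up to isomorphism, the only infinite-dimensional separable Banach space that is separably injective amongst Banach spaces. Nonseparable separably injective $p$-Banach spaces were constructed in \cite{cgk}. There are no separable ones.

\begin{theorem}\label{nosob}
For $0<p<1$, no nonzero separable $p$-Banach space is separably injective amongst $p$-Banach spaces.
\end{theorem}

Besides Theorem~\ref{main}, the proof adapts three familiar ideas. Adjoining functions with jumps is a standard way to produce uncomplemented copies of $C[0,1]$; see \cite{al}. Passing to a set of points along which chosen extensions vary continuously is inspired by Pe\l czy\'nski \cite{pe}. Minimal seminorms, which here replace Hahn--Banach extensions, come from the theory of injective envelopes \cite{h}.

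\begin{proof}
Suppose $E$ is such a space. Let $G=\ell_p(L_p)$, with coordinate isometries $\iota_k:L_p\to G$. Let $Y=C([0,1],G)$, with the supremum $p$-norm, and identify $G$ with the constant functions in $Y$.

Extending a nonzero operator defined on a line, we get a nonzero operator $\Gp\to E$. As $Y$ is separable, Theorem~\ref{main}(a) provides an isomorphic embedding $j:Y\to E$. Fix $K$ such that $\|y\|^p\le K\|jy\|^p$ for all $y\in Y$. We shall construct a separable superspace of $Y$ to which $j$ does not extend.

\smallskip
\emph{Step 1: seminorms.} For $s\in[0,1]$ consider the $p$-seminorms $\rho$ on $E$ such that
$$
\rho(e)^p\le K\|e\|^p\quad(e\in E),\qquad\rho(jy)=\|y(s)\|\quad(y\in Y).
$$
One of them is given by $\rho(e)^p=\inf_y(K\|e-jy\|^p+\|y(s)\|^p)$. The infimum of a chain of such seminorms is again one, so Zorn's lemma gives a minimal one, $\rho_s$. We claim that
\begin{equation}\label{witness}
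\rho_s(e)^p>\theta\quad\Longrightarrow\quad\rho_s(ju-e)^p<\|u\|^p-\theta\ \text{ for some }u\in G.
\end{equation}

If $\rho_s(e)=0$, take $u=0$. Otherwise we may assume $\theta\ge0$. The formula
$$
\rho'(z)^p=\inf_{\lambda\in\K}\big(\rho_s(z-\lambda e)^p+\theta|\lambda|^p\big)
$$
defines a $p$-seminorm $\rho'\le\rho_s$ with $\rho'(e)<\rho_s(e)$. By minimality there are $y\in Y$ and $\lambda\in\K$ such that $\rho_s(jy-\lambda e)^p+\theta|\lambda|^p<\|y(s)\|^p$. Necessarily $\lambda\ne0$. Since $\rho_s(j(y-y(s)))=0$, the vector $u=y(s)/\lambda$ proves (\ref{witness}).

\smallskip
\emph{Step 2: a countable set.} Let $\mathscr T$ be the coarsest topology on $[0,1]$ that refines the usual one and makes all the functions $s\mapsto\rho_s(e)$ continuous. The $\rho_s$ are equicontinuous and $E$ is separable, so $\mathscr T$ has a countable base $(O_n)$.

For each $n$, only countably many $s\in O_n$ have $O_n\cap[0,s)$ countable, as one sees by taking a cofinal sequence of such points. The same holds with $(s,1]$ in place of $[0,s)$. Remove all these points, for all $n$. Every $\mathscr T$-neighbourhood of a remaining point contains remaining points on both sides of it. Closing off under countably many choices, we obtain a countable set $Q\subset(0,1)$ with the same property: each point of $Q$ is a $\mathscr T$-limit of points of $Q$ from the left and from the right. Enumerate $Q=\{s_1,s_2,\dots\}$ without repetitions.

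\smallskip
\emph{Step 3: the superspace.} Let $\mathscr S\subset L_p$ be the space of dyadic step functions. Let $H_k$ be the union of the left halves of the dyadic intervals of length $2^{1-k}$. Define contractions $J_k:\mathscr S\to G$ by
$$
J_kf=\iota_k\big(1_{H_k}\cdot(f-f(\cdot+2^{-k}))\big).
$$
For each $f$ we have $J_kf=0$ when $k$ is large. Put
$$
x_f(s)=\sum_{k:\,s_k<s}J_kf,\qquad x_f^+(s)=\sum_{k:\,s_k\le s}J_kf.
$$
Thus $x_f$ is a left-continuous step function with values in $G$, it depends linearly on $f$, and $x^+_f$ gives its right limits. Let $X$ be the completion of $Y\oplus\mathscr S$ under
$$
\|(y,f)\|=\max\Big\{\sup_s\|y(s)+x_f(s)\|,\ \|f\|\Big\}.
$$
This is a separable $p$-Banach space containing $Y$ isometrically.

For each $f\in\mathscr S$ there is $y\in Y$ with $\|(y,f)\|=\|f\|$. Indeed, take for $-y$ the function obtained from $x_f$ by interpolating linearly across its finitely many jumps, on disjoint small intervals.

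\smallskip
\emph{Step 4: the contradiction.} Suppose $P:X\to E$ extends $j$, and put $e_f=P(0,f)$. With $y$ as above,
$$
e_f-jx_f(s)=P(y,f)-j(y+x_f(s)),
$$
so $\rho_s(e_f-jx_f(s))^p\le(K\|P\|^p+1)\|f\|^p$. Hence
$$
r=\sup\{\rho_s(e_f-jx_f(s))^p: s\in Q,\ f\in\mathscr S,\ \|f\|=1\}
$$
is finite. Taking $\mathscr T$-limits from the right, we also have
\begin{equation}\label{right}
\rho_s(e_f-jx_f^+(s))^p\le r\|f\|^p\qquad(s\in Q,\ f\in\mathscr S).
\end{equation}

Choose $s\in Q$ and $f\in\mathscr S$ of norm one such that $g=e_f-jx_f(s)$ satisfies $\rho_s(g)^p>r-1/4$. By (\ref{witness}) there is $u=(u_k)\in G$ with $\rho_s(ju-g)^p<\|u\|^p-r+1/4$. Approaching $s$ from the left, we find $t=s_k\in Q$ such that
$$
x_f(t)=x_f(s),\qquad\rho_t(ju-g)^p<\|u\|^p-r+\frac14.
$$
We may take $k$ so large that $\|u_k\|^p\le1/8$ and $f$ is constant on the dyadic intervals of length $2^{1-k}$.

Write $f=f'+f''$, where $f'=f1_{H_k}$, and put $v=\iota_kf'$. Then
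$$
\|f'\|^p=\|f''\|^p=\|v\|^p=\frac12,\qquad J_kf''=-v.
$$
It follows that
$$
g+jv=\big(e_{f'}-jx_{f'}(t)\big)+\big(e_{f''}-jx^+_{f''}(t)\big).
$$
By the definition of $r$ and (\ref{right}), $\rho_t(g+jv)^p\le r$. But $\|u+v\|^p\ge\|u\|^p+1/2-2\|u_k\|^p\ge\|u\|^p+1/4$, and so
$$
\rho_t(g+jv)^p\ge\|u+v\|^p-\rho_t(ju-g)^p>r.
$$
This contradiction ends the proof.
\end{proof}

\section{Miscellaneous remarks and questions}\label{sec:misc}

\subsection{Rotations}
As noted in \cite[Section 7.1]{cgk}, the usual proof that Gurari\u\i's space is not isotropic relies on smooth points and does not apply when $p<1$. Dents can be used instead.

\begin{corollary}
The isometry group of $\Gp$ does not act transitively on the unit sphere.
\end{corollary}

\begin{proof}
Let $E$ be the space of Theorem~\ref{examples}(a). By (G4) there is a contraction $\Pi:\Gp\to E$ that preserves the norm of some vector $e$ with $\|e\|^p=M$. If the action were transitive, (G1) would give an isometry $S:(\ell_p^2)^\sharp\to\Gp$ with $Su=e$. By (\ref{key}), $\Pi S$ would be an isometry on $\ell_p^2$, which is impossible.
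\end{proof}

\subsection{Quotients}
By Theorem~\ref{main}(a), $\Gp$ and each of its nonzero quotients embed in one another. They need not be isomorphic. Recall that $X$ is a $K$-space if every quotient map from a quasi-Banach space onto $X$ with one-dimensional kernel has a bounded linear right inverse. Kalton \cite{k78} proved that $L_p$ is a $K$-space for $p<1$. The following observation does not depend on dents and answers two questions in \cite[Section 7.5]{cgk}.

\begin{proposition}
$\Gp$ is a $K$-space. It is not isomorphic to its quotient by any line.
\end{proposition}

\begin{proof}
Let $\pi:Z\to\Gp$ be a quotient map with one-dimensional kernel. Since $L_p$ is a $K$-space with trivial dual, every operator $A:L_p\to\Gp$ has a unique lifting $\tilde A:L_p\to Z$. The map $A\mapsto\tilde A$ is linear, and it is bounded by the open mapping theorem.

Let $(F_n)$ be a chain of finite-dimensional subspaces with dense union in $\Gp$. Regard $F_n$ as the constants in $L_p(F_n)$. By Lemma~\ref{chain}, its inclusion in $\Gp$ extends to $R_n:L_p(F_n)\to\Gp$ with $\|R_n\|\le2$. For $x\in F_n$ put $A_{n,x}(f)=R_n(fx)$ and $s_n(x)=\tilde A_{n,x}(1)$. The maps $s_n$ are linear and uniformly bounded, and $\pi s_n(x)=x$. For fixed $x$, the points $s_n(x)$ form a bounded subset of the line $\pi^{-1}(x)$. Their limits along a free ultrafilter define a bounded right inverse of $\pi$.

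Finally, $\Gp$ has trivial dual, so no line $L$ is complemented in it. Hence $\Gp/L$ is not a $K$-space.
\end{proof}

\subsection{Isomorphic uniqueness}
Let $U$ be a nonzero separable locally $1^+$-injective $p$-Banach space. By (G4) it is a complemented subspace of $\Gp$, and by Theorem~\ref{main} it contains almost isometric copies of $\Gp$. Must $U$ be isomorphic to $\Gp$? We have not been able to decide this. Corollary~\ref{nofactor} shows that a positive answer cannot come from a factorization theorem valid for all nonzero operators on $\Gp$. The space of Theorem~\ref{examples}(a) is a natural test case.

\end{document}
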